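\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{{\mathbb S^n}}
\newcommand{\PP}{\mathring{\mathcal P}}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\de}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}

\title{\bfseries Sharp Improved Sobolev and Moser--Trudinger--Onofri Inequalities under Moment Constraints of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the optimal leading constants are attained in the improved Sobolev and Moser--Trudinger--Onofri inequalities on $\Sn$ when the moments up to order $m$ vanish.

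For every $m$ and every $1\le p<n$, we prove the Sobolev inequality of Hang and Wang with its optimal gradient coefficient. The remainder is the usual $L^p$ norm if $p\le\frac{2n}{n+2}$ or $p>\frac{n+2}2$, and the subcritical $L^{np^*/(n+2)}$ norm in between. The result holds for any finite family of $C^2$ constraints of mean zero, and in that generality the latter exponent cannot be lowered.

For $m\le3$, for all tight spherical designs and for the $600$-cell, we show that the sharp inequality with $L^p$ remainder holds if and only if $p\le2$ or $n<3p-2$. This contains the theorem of Zhou and Zou ($p=2$, $m\le3$) and the range found by Frank, Jin, Wang and Xiong ($m=1$). In the same range, the inequality holds for every $m$ and almost every prescribed value of the moments.

Finally, we remove the $\varepsilon$ from the improved Moser--Trudinger--Onofri inequality in $W^{s,n/s}$ for all $m$ and all integers $1\le s<n$.
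\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
Let $n\ge2$ and $1\le p<n$, and put
\[
 p^*=\frac{np}{n-p},\qquad \theta=\frac p{p^*}=\frac{n-p}n .
\]
We write $S=S_{n,p}$ for the best constant in the inequality $\norm v_{p^*}\le S\norm{\nabla v}_p$ on $\R^n$ \cite{Aub1,Tal}, and $\mu$ for the Riemannian measure. On the unit sphere $\Sn$, the inequality
\begin{equation}\label{unconstrained}
 \norm u_{p^*}^p\le S^p\norm{\nabla u}_p^p+B\norm u_p^p
\end{equation}
holds with a finite $B$ exactly when
\begin{equation}\label{range}
 p\le2\qquad\text{or}\qquad n<3p-2 .
\end{equation}
The case $p\le2$ is due to Aubin \cite{Aub1}. For $p>2$, the failure is due to Druet when $n>3p-2$ (see \cite{DH}) and follows from \cite{FJWX} when $n=3p-2$. A full account is given in \cite[Section 1]{ZZ2}.

Aubin \cite{Aub2} discovered that the gradient coefficient drops if the first moments of $|u|^{p^*}$ vanish, and Hang and Wang \cite{HW} treated moments of any order. Let $\PP_{m,n}$ be the space of restrictions to $\Sn$ of polynomials of degree at most $m$ with mean zero. A \emph{cubature formula} of strength $m$ is a discrete probability measure $\nu=\sum_iw_i\delta_{x_i}$ that annihilates $\PP_{m,n}$. Set
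\begin{equation}\label{Theta}
 \norm\nu_\theta=\sum_iw_i^\theta,\qquad
 \Theta(m,\theta,n)=\inf\{\norm\nu_\theta:\ \nu\text{ is a cubature formula of strength }m\}.
\end{equation}
In particular, $\Theta(m,0,n)$ denotes the least possible number of nodes. Hang and Wang proved that, for $p>1$ and $\varepsilon>0$, every $u\in W^{1,p}(\Sn)$ with
\begin{equation}\label{moment}
 \int_\Sn f|u|^{p^*}\de\mu=0\qquad(f\in\PP_{m,n})
\end{equation}
satisfies the almost sharp inequality
\begin{equation}\label{HWineq}
 \norm u_{p^*}^p\le\Big(\frac{S^p}{\Theta(m,\theta,n)}+\varepsilon\Big)\norm{\nabla u}_p^p+B_\varepsilon\norm u_p^p .
\end{equation}

There is a parallel result in the borderline spaces. Let $1\le s<n$ be an integer, and read $\Delta^{s/2}$ as $\nabla\Delta^{(s-1)/2}$ for odd $s$. Let $\alpha_{s,n}$ be the optimal coefficient in the inequality $\log\int e^{nu}\le\alpha_{s,n}\norm{\Delta^{s/2}u}_{n/s}^{n/s}+C$ for functions of mean zero \cite{Fon,Hang}. Chang and Hang \cite{CH} and Hang \cite{Hang} showed that the conditions
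\begin{equation}\label{momentexp}
 \int_\Sn u\de\mu=0,\qquad\int_\Sn fe^{nu}\de\mu=0\qquad(f\in\PP_{m,n})
\end{equation}
imply
\begin{equation}\label{Hineq}
 \log\int_\Sn e^{nu}\de\mu\le\Big(\frac{\alpha_{s,n}}{\Theta(m,0,n)}+\varepsilon\Big)\norm{\Delta^{s/2}u}_{n/s}^{n/s}+C_\varepsilon .
\end{equation}

The question is whether $\varepsilon=0$ is allowed. For \eqref{HWineq}, Zhou and Zou \cite[Theorem 1.1]{ZZ} gave a positive answer when $p=2$ and $m\le3$. They also proved that the answer is negative for every $m$ whenever \eqref{unconstrained} fails \cite[Theorem 1.2]{ZZ}. For $m=1$ and $p>1$, Frank, Jin, Wang and Xiong \cite{FJWX} showed that the answer is positive exactly in the range \eqref{range}. Wei, Yan and Ye \cite{WYY} found the best $B$ for $m=1$, $p=2$, and Li \cite{Li} treated trace inequalities. All of these positive results concern cases in which the minimizers in \eqref{Theta} are explicit and have equal weights. For most $m\ge4$, neither the minimizers nor the value of $\Theta$ is known.

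For \eqref{Hineq}, the answer is known to be positive when $s=n/2$. This is due to Gui and Moradifam \cite{GM} for $n=2$, $m=1$, and to Zhou and Zou \cite[Theorem 1.4]{ZZ} in general. The proof in \cite{ZZ} uses orthogonal decompositions in a Hilbert space.

\subsection{Statements of main results}
We consider the sharp inequality
\begin{equation}\label{sharp}
 \norm u_{p^*}^p\le\frac{S^p}{\Theta(m,\theta,n)}\norm{\nabla u}_p^p+B\norm u_q^p .
\end{equation}
We say that it \emph{holds} if some finite $B$ works for all $u\in W^{1,p}(\Sn)$ satisfying \eqref{moment}. For no $q<p^*$ can the gradient coefficient be lowered, as one sees by placing radial bubbles at the nodes of a minimizer in \eqref{Theta}. Define
\[
 q_{n,p}=\begin{cases}
 p,& p\le\dfrac{2n}{n+2}\ \text{ or }\ p>\dfrac{n+2}2,\\[8pt]
 \dfrac n{n+2}\,p^*,&\dfrac{2n}{n+2}<p\le\dfrac{n+2}2 .
 \end{cases}
\]
Then $p\le q_{n,p}<p^*$. Our first theorem places no restriction on $m$ or $p$.

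\begin{theorem}\label{thmA}
For all $m\ge1$, $n\ge2$ and $1\le p<n$, inequality \eqref{sharp} holds with $q=q_{n,p}$. In particular, one can take $\varepsilon=0$ in \eqref{HWineq} for every $m$ if $p\le\frac{2n}{n+2}$ or $p>\frac{n+2}2$.
\end{theorem}

For $p=2$, the remainder exponent is $q_{n,2}=2+\frac8{n^2-4}$. The second theorem determines when the $L^p$ remainder suffices.

\begin{theorem}\label{thmB}
Let $n\ge2$ and $1\le p<n$. Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $m\le3$ or, more generally, $\Sn$ carries a tight spherical $m$-design;
\item[\rm(ii)] $(m,n)=(11,3)$;
\item[\rm(iii)] every finitely supported minimizer in \eqref{Theta} is nondegenerate in the sense of Section \ref{sec4}.
\end{enumerate}
Then \eqref{sharp} holds with $q=p$ if and only if $p\le2$ or $n<3p-2$.
\end{theorem}

Besides $m\le3$, case (i) includes $(m,n)=(4,5)$, $(4,21)$, $(5,2)$, $(5,6)$, $(5,22)$, $(7,7)$, $(7,22)$ and $(11,23)$; see \cite{BB}. Case (iii) shows that unequal weights, the difficulty raised in \cite[Remark 2.5]{ZZ}, are not in themselves an obstruction. Nondegeneracy is generic in the value of the moments, which gives the next statement.

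\begin{theorem}\label{thmC}
Let $m\ge1$ be arbitrary and assume \eqref{range}. Let $F:\Sn\to\R^d$ be a map whose components form a basis of $\PP_{m,n}$. For almost every $e$ in the convex hull of $F(\Sn)$ there is $B<\infty$ such that
\[
 \norm u_{p^*}^p\le\frac{S^p}{\Theta_e}\norm{\nabla u}_p^p+B\norm u_p^p
 \qquad\text{whenever}\quad\int_\Sn(F-e)|u|^{p^*}\de\mu=0 .
\]
Here $\Theta_e$ is the infimum of $\norm\nu_\theta$ over discrete probability measures with $\int F\de\nu=e$.
\end{theorem}

Both \eqref{Theta} and \eqref{moment} make sense when $\PP_{m,n}$ is replaced by another space of functions. In that setting the exponent $q_{n,p}$, and the two thresholds in its definition, are exact.

\begin{theorem}\label{thmD}
Theorem \ref{thmA} remains true if $\PP_{m,n}$ is replaced by any finite-dimensional space of $C^2$ functions of mean zero. Conversely, let $\frac{2n}{n+2}<p\le\frac{n+2}2$ and $p<n$. Then there is such a space, of dimension $n+2$, for which \eqref{sharp} fails for every $q<q_{n,p}$. If $p$ is rational, for instance $p=2$, the space can be chosen to consist of polynomials.
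\end{theorem}

One question is left open. Suppose that $\frac{2n}{n+2}<p\le\frac{n+2}2$ and \eqref{range} holds, as is the case for $p=2$. We do not decide whether \eqref{sharp} holds with $q=p$ for the full space $\PP_{m,n}$ and \emph{every} $m$. By Theorem \ref{thmB}, a counterexample requires a degenerate minimizing cubature formula. By Theorem \ref{thmD}, a proof must use more than the fact that the constraints are polynomial.

For the Moser--Trudinger--Onofri inequality the answer is complete.

\begin{theorem}\label{thmE}
For all integers $m\ge1$ and $1\le s<n$, there is $C=C(m,n,s)$ such that every $u\in W^{s,n/s}(\Sn)$ satisfying \eqref{momentexp} obeys
\[
 \log\int_\Sn e^{nu}\de\mu\le\frac{\alpha_{s,n}}{\Theta(m,0,n)}\norm{\Delta^{s/2}u}_{n/s}^{n/s}+C .
\]
\end{theorem}

The same proof applies to symmetry constraints on closed manifolds and to second-moment refinements; see Remark \ref{rmk6}.

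\subsection{Outline of strategies}
For the Sobolev inequalities we localize at a small scale $r$. Each localized piece contributes its mass to the power $\theta$, together with its Sobolev deficit. Collapsing the pieces to points changes the moments by their total variance $W$, and this may lower the cubature bound by $CW^\theta$. Our main observation is that the deficits and the remainder term together dominate $cr^{-2\theta}W^\theta$. Gain and loss carry the same power of $W$, so a fixed small $r$ suffices. Moreover, the gain can be written as a concave function of the measure $|u|^{p^*}\de\mu$. Hence only measures with boundedly many atoms have to be examined, and no knowledge of the minimizers is needed.

Several ingredients come from earlier work. The reduction to finitely many atoms and their grouping into clusters are adapted from \cite[Section 5]{ZZ}, where they are used without the deficit term to estimate $B_\varepsilon$. From \cite{FJWX} we take the averaging of stereographic projections, and the use of the stability theorem of Figalli and Zhang \cite{FZ} and of Hardy's inequality to control local second moments and localization errors. For $p\le2$ we use a dyadic version of the exclusion of dichotomy in \cite{Lions}.

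For Theorem \ref{thmE}, we follow \cite{ZZ} in working with the Green potential and in absorbing errors by a penalized inequality. Our penalty is an arbitrarily large multiple of $\norm{\Delta^{s/2}u}_1$. It is obtained from the duality between exponential integrals and entropy, familiar from \cite{CL}, and requires no Hilbert structure.

\subsection{Structure of the paper}
Section \ref{sec2} contains the Euclidean estimate. Theorem \ref{thmA} and the first part of Theorem \ref{thmD} are proved in Section \ref{sec3}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec4}. Section \ref{sec5} completes the proof of Theorem \ref{thmD}. Section \ref{sec6}, which is independent of the others, proves Theorem \ref{thmE}.

\section{Second moments and the Euclidean Sobolev deficit}\label{sec2}
In this section, $B_t$ is the ball of radius $t$ about the origin of $\R^n$. For $0\le v\in W_0^{1,p}(B_1)$, extended by zero, put
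\[
 M(v)=\int v^{p^*},\qquad V(v)=\min_{y\in\R^n}\int|x-y|^2v^{p^*},\qquad
 \D(v)=S^p\norm{\nabla v}_p^p-M(v)^\theta .
\]
If $p>2$, put also $J(v)=\int|\nabla v|^{p-2}v^2$. We call a pair $(q,\beta)$ \emph{admissible} if
\[
 (q,\beta)=(q_{n,p},\theta),\qquad\text{or if \eqref{range} holds and }(q,\beta)=(p,1).
\]

\begin{theorem}\label{thm2}
Let $(q,\beta)$ be admissible. There is $C_*=C_*(n,p)\ge1$ such that every nonzero $v$ as above satisfies
\begin{equation}\label{var}
 M(v)^{\theta-\beta}V(v)^\beta\le C_*\big(\D(v)+\norm v_q^p\big).
\end{equation}
If $p>2$, then for each $\epsilon>0$ there is $C_\epsilon$, independent of $v$, such that
\begin{equation}\label{J}
 J(v)\le\epsilon\D(v)+C_\epsilon\norm v_q^p .
\end{equation}
\end{theorem}

By homogeneity we assume $M(v)=1$. We abbreviate
\[
 \D=\D(v),\qquad E=\D+\norm v_q^p,\qquad b=\frac{np}q-(n-p)>0,\qquad\gamma=\frac{n-p}{p-1}\quad(p>1).
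\]
Thus $b=p$ if $q=p$, and $b=2\theta$ if $q=\frac n{n+2}p^*$.

Let $U=c(1+|x|^{p/(p-1)})^{-(n-p)/p}$ for $p>1$ and $U=c\mathbf 1_{B_1}$ for $p=1$, with $c>0$ chosen so that $\norm U_{p^*}=1$. Put $U_\lambda(x)=\lambda^{-(n-p)/p}U(x/\lambda)$. For $p>1$, the explicit formula gives
\begin{equation}\label{decay}
 U_\lambda(x)^p\le C|x|^{p-n}\Big(\frac\lambda{|x|}\Big)^a\quad(0\le a\le\gamma),\qquad
 |\nabla U_\lambda(x)|\le\gamma\frac{U_\lambda(x)}{|x|}.
\end{equation}
We use two stability theorems, for $\norm v_{p^*}=1$ and $\D\le1$. If $p>1$, then by \cite[Theorem 1.1]{FZ},
\begin{equation}\label{FZ}
 \inf_{c\in\R,\ \lambda>0,\ y\in\R^n}\norm{\nabla(v-cU_\lambda(\cdot-y))}_p^{\max\{2,p\}}\le C\D .
\end{equation}
If $p=1$, then by \cite{FMP} the $L^{p^*}$ distance from $v$ to the functions $cU_\lambda(\cdot-y)$ tends to zero with $\D$, uniformly in $v$. We also need the elementary vector inequality
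\begin{equation}\label{taylor}
 |X+Y|^p\le|X|^p+p|X|^{p-2}X\cdot Y+C|Y|^p+C\mathbf 1_{\{p>2\}}|X|^{p-2}|Y|^2 ,
\end{equation}
where the linear term is simply omitted if $p=1$.

\begin{lemma}\label{lem2}
For every sufficiently small $\eta>0$ there is $E_0\in(0,1]$ with the following property. If $E\le E_0$, then, after a translation, $v$ vanishes outside $B_3$ and there is $\lambda\in(0,1]$ with
\begin{equation}\label{approx}
 \norm{v-U_\lambda}_{p^*}\le\eta,\qquad\lambda^b\le C\norm v_q^p .
\end{equation}
If $p>2$, then in addition
\begin{equation}\label{approx2}
 \norm{\nabla(v-U_\lambda)}_p^p+\norm{v-U_\lambda}_{p^*}^p+\lambda^\gamma\le C\D .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\D>0$, since $v$ is not an extremal. Choose $cU_\lambda(\cdot-y)$ by the stability theorems, and translate so that $y=0$. As $v\ge0$ and $\norm v_{p^*}=1$, we have $c>0$ and $|c-1|\le\norm{v-cU_\lambda}_{p^*}$ for small $E_0$. So we may replace $c$ by $1$. With the Sobolev inequality, this gives the first bound in \eqref{approx} and the bounds on the two norms in \eqref{approx2}.

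By scaling and H\"older's inequality, for small $\eta$,
\[
 \norm v_{L^q(B_\lambda)}\ge\norm{U_\lambda}_{L^q(B_\lambda)}-\eta|B_\lambda|^{\frac1q-\frac1{p^*}}\ge C^{-1}\lambda^{b/p}.
\]
This proves \eqref{approx}, and $\lambda\le1$ if $E_0$ is small. It also shows that the support of $v$ meets $B_\lambda$, so $v=0$ outside $B_3$. Finally, for $p>2$,
\[
 \lambda^\gamma\le C\norm{U_\lambda}_{L^{p^*}(\R^n\setminus B_3)}^p\le C\norm{v-U_\lambda}_{p^*}^p\le C\D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The number $\eta$, and hence $E_0$, will depend only on $n$ and $p$. Suppose first that $E>E_0$. Then \eqref{var} follows from $V(v)\le1$. Also $S^p\norm{\nabla v}_p^p=1+\D\le CE$, so H\"older's inequality gives $J(v)\le CE^{(p-2)/p}\norm v_q^2$ when $p>2$, and \eqref{J} follows from Young's inequality. From now on $E\le E_0$, and $v$ is translated as in Lemma \ref{lem2}.

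\medskip\noindent\emph{Case 1: $p\le2$.} Here $b\le2\beta$ for both admissible pairs. Put
\[
 \tau(t)=\int_{|x|>t}v^{p^*},\qquad A_t=B_{2t}\setminus B_t .
\]
Take Lipschitz functions $\chi_1,\chi_2\ge0$ with $\chi_1^p+\chi_2^p=1$, $\chi_1=1$ on $B_t$, $\chi_2=1$ outside $B_{2t}$, and $|\nabla\chi_i|\le C/t$. Apply \eqref{taylor} with $X=\chi_i\nabla v$ and $Y=v\nabla\chi_i$. The linear terms cancel in the sum over $i$, so the Sobolev inequality for $\chi_1v$ and $\chi_2v$ yields
\[
 (1-\tau(t))^\theta+\tau(2t)^\theta\le1+\D+Ct^{-p}\int_{A_t}v^p\le1+\D+Ct^{-b}\norm v_{L^q(A_t)}^p .
\]
Since $(1-\tau)^\theta\ge1-\tau$, there is $C_1=C_1(n,p)$ such that
\begin{equation}\label{recursion}
 \tau(2t)\le C_1\Big(\tau(t)^{1/\theta}+\D^{1/\theta}+t^{-b/\theta}\norm v_{L^q(A_t)}^{p^*}\Big).
\end{equation}
Fix $\tau_0>0$ with $C_1\tau_0^{1/\theta-1}\le\frac18$, and then $\eta$ with $(2\eta)^{p^*}\le\tau_0$. By \eqref{approx}, there is $K=K(n,p)$ such that $\tau(t)\le\tau_0$ for all $t\ge t_0:=K\norm v_q^{p/b}$.

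Let $t_j=2^jt_0$ and $\Sigma=\sum_{j\ge0}t_j^2\tau(t_j)$. Only the indices with $t_j<3$ contribute. Multiplying \eqref{recursion} at $t=t_j$ by $4t_j^2$ and summing over these indices, we get
\[
 \Sigma\le t_0^2+\tfrac12\Sigma+C\D^{1/\theta}+C\big(1+t_0^{2-b/\theta}\big)\sum_j\norm v_{L^q(A_{t_j})}^{p^*}.
\]
The annuli are disjoint and $p^*>q$, so the last sum is at most $\norm v_q^{p^*}=(t_0/K)^{b/\theta}$. Therefore
\[
 V(v)\le t_0^2+4\Sigma\le C\big(t_0^2+\D^{1/\theta}+\norm v_q^{p^*}\big)\le C\big(E^{2/b}+E^{1/\theta}\big)\le CE^{1/\beta},
\]
which is \eqref{var}.

\medskip\noindent\emph{Case 2: $p>2$.} By \eqref{approx2},
\[
 V(v)\le CI+C\D^{1/\theta},\qquad I:=\int_{B_3}|x|^2U_\lambda^{p^*}.
\]
We claim that $I\le CE^{1/\beta}$, which gives \eqref{var}, and that
\begin{equation}\label{choicea}
 \lambda^a\le CE\quad\text{for some fixed }a\text{ with }0<a\le\gamma,\ a<2 .
\end{equation}

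Suppose that $\beta=1$, or that $\beta=\theta$ and $p>\frac{n+2}2$. In both situations $\gamma<2\beta$. By \eqref{decay}, $U_\lambda^{p^*}\le C|x|^{-n}(\lambda/|x|)^{\gamma/\beta}$. Hence $I\le C\lambda^{\gamma/\beta}\le C\D^{1/\beta}$, and \eqref{choicea} holds with $a=\gamma$.

Otherwise $\beta=\theta$, $q=\frac n{n+2}p^*$ and $b=2\theta\le\gamma$. Then \eqref{choicea} holds with $a=b$. Put $L=\norm{U_\lambda}_{L^q(B_3)}$, so that $L^p\le CE$ by \eqref{approx2}. Since $U_\lambda$ is radially decreasing, $|x|^nU_\lambda(x)^q\le CL^q$ on $B_3$. As $p^*=q+\frac{2q}n$, we obtain
\[
 I=\int_{B_3}\big(|x|^nU_\lambda^q\big)^{2/n}U_\lambda^q\le CL^{p^*}\le CE^{1/\theta}.
\]
The claim is proved.

It remains to estimate $J$. Let $w=v-U_\lambda$ and $0<\rho<1$. Outside $B_\rho$ we have $|\nabla U_\lambda|^p\le C_\rho\lambda^\gamma\le C_\rho\D$. Inside $B_\rho$, \eqref{decay} gives $|\nabla U_\lambda|^{p-2}v^2\le C|x|^{2-p}(U_\lambda^p+|w|^p)$. Consequently,
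\begin{align*}
 J(v)&\le C\norm{\nabla w}_p^{p-2}\norm v_p^2+C_\rho\D^{\frac{p-2}p}\norm v_p^2
 +C\lambda^a\int_{B_\rho}|x|^{2-n-a}+C\rho^2\int\frac{|w|^p}{|x|^p}\\
 &\le C_\rho\D^{\frac{p-2}p}\norm v_q^2+C\rho^{2-a}E ,
\end{align*}
by \eqref{approx2}, \eqref{choicea} and Hardy's inequality. Choose $\rho$ with $C\rho^{2-a}\le\epsilon/2$ and apply Young's inequality to the first term. This gives \eqref{J}.
\end{proof}

\section{Sharp improved Sobolev inequalities under general constraints}\label{sec3}
A \emph{constraint map} is a map $F\in C^2(\Sn;\R^d)$ such that $0$ is an interior point of the convex hull of $F(\Sn)$. Any basis of a finite-dimensional space of $C^2$ functions of mean zero defines one. Indeed, otherwise a supporting hyperplane would produce a nonzero nonnegative function of mean zero.

Fix such a map and put $D=d+1$. Let $\K_F$ be the set of Borel probability measures $\sigma$ with $\int F\de\sigma=0$, and let $\Theta_F$ be the infimum of $\norm\nu_\theta$ over discrete $\nu\in\K_F$. We say that $F$ has \emph{property} $(\mathrm H_\beta)$ if there is $C$ such that
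\[
 \norm\nu_\theta\ge\Theta_F-C\Big|\int_\Sn F\de\nu\Big|^\beta
\]
for every probability measure $\nu$ supported on at most $D$ points.

\begin{theorem}\label{thm3}
Let $(q,\beta)$ be admissible, and let $F$ be a constraint map with property $(\mathrm H_\beta)$. There is $B<\infty$ such that
\[
 \Theta_F\norm u_{p^*}^p\le S^p\norm{\nabla u}_p^p+B\norm u_q^p
\]
for every $u\in W^{1,p}(\Sn)$ with $\int F|u|^{p^*}\de\mu=0$.
\end{theorem}

For $\beta=\theta$ the hypothesis is automatic, by the argument of \cite[Lemma 5.2]{ZZ}.

\begin{lemma}\label{lemH}
Every constraint map has property $(\mathrm H_\theta)$.
\end{lemma}

\begin{proof}
Let the convex hull of $F(\Sn)$ contain the closed ball of radius $\rho$ about $0$. We may assume that $e=\int F\de\nu\ne0$. By Carath\'eodory's theorem, there is a probability measure $\nu'$ on at most $D$ points with $\int F\de\nu'=-\rho e/|e|$. For $t=|e|/\rho$, the measure $(\nu+t\nu')/(1+t)$ lies in $\K_F$. Hence $\Theta_F\le\norm\nu_\theta+D^{1-\theta}t^\theta$.
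\end{proof}

We now introduce the localized functional. Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac78]$ and has compact support in $[0,1)$. For $0<r\le\frac1{4D}$ and $z\in\Sn$, let $\eta_z(x)=\chi(d(x,z)/r)$, where $d(x,z)$ is the geodesic distance. Let $\mathrm dz$ be the multiple of $\mu$ for which
\begin{equation}\label{partition}
 \int_\Sn\eta_z(x)^p\de z=1\qquad(x\in\Sn).
\end{equation}
A geodesic ball of radius $r/8$ then has $\mathrm dz$-measure at least $c(n)>0$. For a probability measure $\sigma$, define
\[
 M_z=\int\eta_z^{p^*}\de\sigma,\qquad V_z=\min_{\xi\in\R^{n+1}}\int|x-\xi|^2\eta_z^{p^*}\de\sigma\le r^2M_z ,
\]
and, with $c_0=1/(8C_*)$,
\[
 \Phi_r(\sigma)=\int_\Sn\Big(M_z+c_0r^{-2\beta}M_z^{1-\beta}V_z^\beta\Big)^\theta\de z .
\]
Below, constants depend on $r$ only when this is indicated. The next two lemmas bound $\Phi_r$ from above and from below.

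\begin{lemma}\label{lemupper}
Let $0\le u\in W^{1,p}(\Sn)$ with $\norm u_{p^*}=1$, and let $\mathrm d\sigma=u^{p^*}\de\mu$. Then
\[
 \Phi_r(\sigma)\le S^p\norm{\nabla u}_p^p+C_r\norm u_q^p .
\]
\end{lemma}

\begin{proof}
Let $\pi_z$ be the stereographic projection from $-z$, dilated so that it maps the geodesic ball $B(z,r)$ onto $B_1$. In these coordinates the round metric is $\Omega_z^2|\mathrm dy|^2$, where $\Omega_z(x)=\tan(r/2)(1+x\cdot z)\le2r$. Define
\[
 v_z=\big(\Omega_z^{(n-p)/p}\eta_zu\big)\circ\pi_z^{-1}\in W_0^{1,p}(B_1),\qquad
 Y_z=\nabla\eta_z+\frac{n-p}p\,\eta_z\nabla\log\Omega_z .
\]
Since $\pi_z^{-1}$ is $2r$-Lipschitz, a change of variables gives
\[
 M(v_z)=M_z,\qquad V_z\le4r^2V(v_z),\qquad\norm{v_z}_q\le C_r\norm u_q,
\]
as well as $\norm{\nabla v_z}_p^p=\int|\eta_z\nabla u+uY_z|^p\de\mu$.

The tangent vector $\int\eta_z(x)^{p-1}Y_z(x)\de z$ is invariant under the orthogonal maps fixing $x$, so it vanishes. Thus \eqref{taylor} and \eqref{partition} imply
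\begin{equation}\label{average}
 \int\big(M_z^\theta+\D(v_z)\big)\de z\le S^p\norm{\nabla u}_p^p+C_r\norm u_p^p
 +C_r\mathbf 1_{\{p>2\}}\int|\nabla u|^{p-2}u^2\de\mu .
\end{equation}
If $p>2$, then by \eqref{partition} and \eqref{J},
\begin{align*}
 \int|\nabla u|^{p-2}u^2\de\mu&=\iint|\eta_z\nabla u|^{p-2}(\eta_zu)^2\de\mu\de z\\
 &\le C_r\int J(v_z)\de z+C_r\norm u_p^p
 \le C_r\epsilon\int\D(v_z)\de z+C_{r,\epsilon}\norm u_q^p .
\end{align*}
Taking $\epsilon$ small in terms of $r$, we deduce from \eqref{average} that, for all $p$,
\[
 \int\big(M_z^\theta+\tfrac12\D(v_z)\big)\de z\le S^p\norm{\nabla u}_p^p+C_r\norm u_q^p .
\]
Finally, the integrand of $\Phi_r$ vanishes where $M_z=0$. Elsewhere, $(1+t)^\theta\le1+t$ and \eqref{var} show that it is at most
\[
 M_z^\theta+4c_0M(v_z)^{\theta-\beta}V(v_z)^\beta\le M_z^\theta+\tfrac12\D(v_z)+\tfrac12\norm{v_z}_q^p .
\]
Integration in $z$ finishes the proof.
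\end{proof}

\begin{lemma}\label{lemlower}
If $F$ has property $(\mathrm H_\beta)$ and $r$ is small enough, then $\Phi_r(\sigma)\ge\Theta_F$ for all $\sigma\in\K_F$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $D$ atoms.} The quantity $M_z$ is linear in $\sigma$. The quantity $V_z$ is a minimum of linear functionals, hence concave. Both are weak$^*$ continuous, since the minimum may be restricted to $|\xi|\le1$. The function $(M,V)\mapsto M^{1-\beta}V^\beta$ is concave and nondecreasing in each variable. Therefore $\Phi_r$ is concave and continuous on the compact convex set $\K_F$. By Bauer's principle, it attains its minimum at an extreme point $\sigma$.

If there were $D+1$ disjoint sets of positive $\sigma$-measure, a nontrivial combination $h$ of their indicators would satisfy $\int h\de\sigma=0$ and $\int hF\de\sigma=0$. Then $(1\pm th)\sigma\in\K_F$ for small $t$, which is impossible. So it suffices to treat $\sigma=\sum_iw_i\delta_{x_i}$ with at most $D$ atoms.

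Connect two atoms when their distance is less than $2r$, and call the connected components $I_\ell$ clusters. Each has diameter at most $2Dr\le\frac12$. Let $A_\ell$ be the mass of $I_\ell$ and let $y_\ell$ be a heaviest atom in it. Put
\[
 W=\max_\ell\max_{i\in I_\ell}w_i|x_i-y_\ell|^2 .
\]

\emph{Step 2: the loss.} Let $b_\ell=A_\ell^{-1}\sum_{i\in I_\ell}w_ix_i$, and extend $F$ by $F(x)=F(x/|x|)$. The convex hull of a cluster lies in $\{\frac12\le|x|\le1\}$. Taylor's formula at $b_\ell$ gives
\[
 \Big|\sum_{i\in I_\ell}w_iF(x_i)-A_\ell F(b_\ell)\Big|\le C\sum_{i\in I_\ell}w_i|x_i-b_\ell|^2
 \le C\sum_{i\in I_\ell}w_i|x_i-y_\ell|^2\le CW .
\]
Applying $(\mathrm H_\beta)$ to $\sum_\ell A_\ell\delta_{b_\ell/|b_\ell|}$, we find
\begin{equation}\label{loss}
 \sum_\ell A_\ell^\theta\ge\Theta_F-CW^\beta .
\end{equation}

\emph{Step 3: the gain.} We show that
\begin{equation}\label{gain}
 \Phi_r(\sigma)\ge\sum_\ell A_\ell^\theta+cr^{-2\beta}W^\beta .
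\end{equation}
Set $L_z=\sum_\ell A_\ell^{\theta-1}\sum_{i\in I_\ell}w_i\eta_z(x_i)^p$. At most one cluster contributes for each $z$, so H\"older's inequality gives $L_z\le M_z^\theta$. By \eqref{partition}, $\int L_z\de z=\sum_\ell A_\ell^\theta$. Since $(1+t)^\theta\ge1+\theta t/2$ on $[0,1]$, $M_z\le1$ and $\beta\ge\theta$, we have
\begin{equation}\label{gain2}
 \Phi_r(\sigma)-\sum_\ell A_\ell^\theta\ge\int\big(M_z^\theta-L_z\big)\de z+\frac{\theta c_0}2\,r^{-2\beta}\int V_z^\beta\de z .
\end{equation}
Both integrands are nonnegative, so we may assume $W>0$. Let $\ell$ and $i\in I_\ell$ attain $W$.

Suppose that $d(x_i,y_\ell)\le\frac32r$. For $z$ within distance $r/8$ of the midpoint of $x_i$ and $y_\ell$, the function $\eta_z$ equals $1$ at both points. As $y_\ell$ has weight at least $w_i$, it follows that $V_z\ge W/2$. The second integral in \eqref{gain2} then gives \eqref{gain}.

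Suppose instead that $d(x_i,y_\ell)>\frac32r$. For $z\in B(x_i,r/2)$ we have $\eta_z(x_i)=1$ and $\eta_z(y_\ell)=0$. The atoms where $\eta_z>0$ thus have total mass at most $(1-\frac1D)A_\ell$, and H\"older's inequality improves to $L_z\le(1-\frac1D)^{1-\theta}M_z^\theta$. Hence
\[
 M_z^\theta-L_z\ge cw_i^\theta\ge cw_i^\beta\ge c\,(2Dr)^{-2\beta}W^\beta .
\]
Now the first integral in \eqref{gain2} gives \eqref{gain}.

The constants in \eqref{loss} and \eqref{gain} do not depend on $r$ or $\sigma$. The lemma follows once $cr^{-2\beta}\ge C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume $u\ge0$ and $\norm u_{p^*}=1$. Fix $r$ as in Lemma \ref{lemlower} and apply Lemma \ref{lemupper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} and of the first part of Theorem \ref{thmD}]
Combine Lemma \ref{lemH} with Theorem \ref{thm3} for $(q,\beta)=(q_{n,p},\theta)$.
\end{proof}

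\begin{remark}
For $\frac{2n}{n+2}<p\le\frac{n+2}2$, H\"older's inequality gives $\norm u_{q_{n,p}}^p\le\norm u_p^{2\theta}\norm u_{p^*}^{p-2\theta}$. Theorem \ref{thmA} and Young's inequality therefore yield \eqref{HWineq} with $B_\varepsilon=O(\varepsilon^{-(p^*-2)/2})$. For $p<2$ this improves the rate $\varepsilon^{-(p^*-p)/2}$ of \cite[Theorem 1.6]{ZZ}. For $p>2$ it gives the rate found there without assuming \eqref{unconstrained}.
\end{remark}

\section{The exact range for the \texorpdfstring{$L^p$}{Lp} remainder}\label{sec4}
Let $\mathcal Y_N$ be the manifold of pairs $(w,x)\in(0,\infty)^N\times(\Sn)^N$ with $\sum_iw_i=1$. For a constraint map $F$, define
\[
 G_N:\mathcal Y_N\to\R^d,\qquad G_N(w,x)=\sum_{i=1}^Nw_iF(x_i).
\]
A measure in $\K_F$ with exactly $N$ nodes corresponds to a zero $y$ of $G_N$. We call it \emph{nondegenerate} if $G_N^{-1}(0)$ is a $C^1$ submanifold near $y$ whose tangent space at $y$ is $\ker\mathrm dG_N(y)$. This is the case if $\mathrm dG_N(y)$ is onto. For $\PP_{m,n}$, it is also the case if the kernel consists only of infinitesimal rotations.

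In view of Theorem \ref{thm3}, we need criteria for $(\mathrm H_1)$. We give two.

\begin{lemma}\label{lemnondeg}
If every finitely supported $\nu\in\K_F$ with $\norm\nu_\theta=\Theta_F$ is nondegenerate, then $F$ has property $(\mathrm H_1)$.
\end{lemma}

\begin{proof}
Near a nondegenerate zero, choose coordinates $(y',y'')$ in which the zero set is $\{y''=0\}$. The derivative $\partial_{y''}G_N$ is injective there, so
\begin{equation}\label{errorbound}
 |y''|\le C|G_N(y',y'')|
\end{equation}
in a neighborhood.

Suppose that $(\mathrm H_1)$ fails. Then there are probability measures $\nu_j=\sum_{i=1}^Dw_{ij}\delta_{x_{ij}}$, with zero weights allowed, such that
\[
 \sum_iw_{ij}^\theta<\Theta_F-j|e_j|,\qquad e_j=\int F\de\nu_j .
\]
In particular $e_j\to0$. Passing to a subsequence and relabeling, assume that $w_{ij}\to w_i$ and $x_{ij}\to x_i$, with $w_i>0$ exactly for $i\le N$. The limit measure lies in $\K_F$, and $\sum_iw_i^\theta\le\Theta_F$. Merging coincident nodes would strictly lower this sum. Hence $x_1,\dots,x_N$ are distinct and the limit is a minimizer.

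Let $\tau_j=\sum_{i>N}w_{ij}\to0$. At the point of $\mathcal Y_N$ with weights $w_{ij}/(1-\tau_j)$ and nodes $x_{ij}$, $i\le N$, we have $|G_N|\le C(|e_j|+\tau_j)$. By \eqref{errorbound}, this point is within $C(|e_j|+\tau_j)$ of a zero of $G_N$. Since $\sum_iw_i^\theta$ is locally Lipschitz on $\mathcal Y_N$, for large $j$ we get
\[
 \sum_iw_{ij}^\theta\ge\Theta_F-C(|e_j|+\tau_j)+\tau_j^\theta\ge\Theta_F-C|e_j| .
\]
This is a contradiction.
\end{proof}

The second criterion is the linear programming bound of \cite{DGS} with the moment error retained; for weighted versions of that bound see \cite{Put,CY}. Let $Z_k(x\cdot y)$ be a positive multiple of the reproducing kernel of the spherical harmonics of degree $k$, with $Z_0=1$. Recall that an $m$-design is a cubature formula of strength $m$ with equal weights.

\begin{lemma}\label{lemLP}
Suppose that $\Sn$ carries an $m$-design with $N$ points. Suppose also that there is a polynomial $h=\sum_kh_kZ_k$, nonnegative on $[-1,1]$, with $h(1)=Nh_0>0$ and $h_k\le0$ for $k>m$. Then $\Theta(m,\theta,n)=N^{1-\theta}$, and any basis $F$ of $\PP_{m,n}$ has property $(\mathrm H_1)$.
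\end{lemma}

\begin{proof}
Let $\nu=\sum_iw_i\delta_{x_i}$ be a probability measure and $e=\int F\de\nu$. By the addition formula, $\sum_{i,j}w_iw_jZ_k(x_i\cdot x_j)$ is nonnegative for all $k$, and at most $C|e|^2$ for $1\le k\le m$. Hence
\[
 h(1)\sum_iw_i^2\le\sum_{i,j}w_iw_jh(x_i\cdot x_j)\le h_0+C|e|^2 .
\]
Jensen's inequality for the convex function $t^{\theta-1}$ now gives
\[
 \norm\nu_\theta\ge\Big(\sum_iw_i^2\Big)^{\theta-1}\ge N^{1-\theta}-C|e|^2 .
\]
The design attains the value $N^{1-\theta}$, and $|e|$ is bounded. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If \eqref{range} fails, so does \eqref{unconstrained}. Then \eqref{sharp} with $q=p$ fails for every $m$ by \cite[Theorem 1.2]{ZZ}. If \eqref{range} holds, the pair $(p,1)$ is admissible, and by Theorem \ref{thm3} it suffices to verify $(\mathrm H_1)$. Case (iii) is Lemma \ref{lemnondeg}.

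In case (i) we use Lemma \ref{lemLP}. For $m=1,2,3$, take respectively
\[
 h(t)=1+t,\qquad h(t)=(1+(n+1)t)^2,\qquad h(t)=t^2(1+t).
\]
The ratios $h(1)/h_0$ are $2$, $n+2$ and $2n+2$. They are matched by an antipodal pair, the regular simplex and the cross-polytope. In general, an $m$-design is tight when its cardinality equals the bound of \cite[Theorems 5.11 and 5.12]{DGS}, and that bound is $h(1)/h_0$ for a polynomial $h$ of degree $m$ which is nonnegative on $[-1,1]$.

In case (ii), the $120$ vertices of the $600$-cell form an $11$-design on $\mathbb S^3$. We follow Andreev's proof \cite{And} of its minimality. Put $y=2t$, and normalize $Z_k$ by $Z_0=1$, $Z_1=y$ and $yZ_k=Z_{k+1}+Z_{k-1}$. Let
\[
 g=y(y^2-1)(y^4-3y^2+1)=Z_7+2Z_5+2Z_3+Z_1,\qquad h=(y+2)(24-5y^2)g^2 .
\]
Then $h\ge0$ for $|t|\le1$, and $h=14400$ at $t=1$. From $Z_jZ_k=Z_{j+k}+Z_{j+k-2}+\dots+Z_{|j-k|}$ we find
\[
 g^2=Z_{14}+5Z_{12}+13Z_{10}+23Z_8+31Z_6+33Z_4+26Z_2+10Z_0 .
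\]
The recurrence then gives $h_0=120$ and $(h_{12},\dots,h_{17})=(0,-11,-22,-16,-10,-5)$. So Lemma \ref{lemLP} applies with $N=120$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The maps $G_N$ are smooth. By Sard's theorem, almost every $e$ in the convex hull of $F(\Sn)$ is an interior point and a regular value of every $G_N$. For such $e$, the map $F-e$ is a constraint map, and all finitely supported measures in $\K_{F-e}$ are nondegenerate. Apply Lemma \ref{lemnondeg} and Theorem \ref{thm3}.
\end{proof}

\section{Optimality of the remainder exponent for general constraints}\label{sec5}
In this section we assume $\frac{2n}{n+2}<p\le\frac{n+2}2$ and $p<n$; in particular $p>1$. Fix $k\ge4$ and put $l=2k/\theta$. If $p$ is rational, choose $k$ so that $k$ and $l$ are even integers. For $x\in\Sn$, write $\zeta=x_2+\mathrm ix_3$ and define
\[
 g=|x_1|^l\re(\zeta^2),\qquad h=\re(\zeta^3),\qquad
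 \psi=|x_1|^k\re(\zeta^2)\re(\zeta^7),\qquad\phi=1+\kappa\psi ,
\]
where $0<\kappa<\frac12$. Under $x\mapsto-x$, the function $g$ is even, while $h$ and $\psi$ are odd. Moreover,
\begin{equation}\label{psig}
 \psi^2\le|g|^\theta\le1 .
\end{equation}
Consider the $C^2$ map
\[
 F=(\phi x,\ \phi h+g):\Sn\to\R^{n+2}.
\]
The functions $\psi x_j$, $\psi h$, $h$ and $g$ have no zeroth Fourier mode in $\arg\zeta$, so $F$ has mean zero. Its components are linearly independent, because $F=(x,h)$ on $\{x_1=0\}$ and $\phi x_1\not\equiv0$. They are polynomials if $p$ is rational. The following statement thus completes the proof of Theorem \ref{thmD}.

\begin{theorem}\label{thm5}
Let $\kappa$ be small enough and $q<q_{n,p}$. There is no finite $B$ such that
\begin{equation}\label{false}
 \Theta_F\norm u_{p^*}^p\le S^p\norm{\nabla u}_p^p+B\norm u_q^p
\end{equation}
for all $u\in W^{1,p}(\Sn)$ with $\int F|u|^{p^*}\de\mu=0$.
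\end{theorem}

We first compute the constant.

\begin{lemma}\label{lem5}
For small $\kappa$ we have $\Theta_F=2^{1-\theta}$.
\end{lemma}

\begin{proof}
An antipodal pair in $\{x_1=0\}$ with equal weights shows that $\Theta_F\le2^{1-\theta}$. Conversely, let $\nu=\sum_iw_i\delta_{y_i}\in\K_F$ with $w_1\ge w_2\ge\cdots$ and $\norm\nu_\theta\le2^{1-\theta}$. Put $\tau=\sum_{i\ge3}w_i$ and $a_i=w_i\phi(y_i)$. Constants in this proof do not depend on $\kappa$.

From $\sum_ia_iy_i=0$ we get $(1-\kappa)w_1\le(1+\kappa)(1-w_1)$, that is, $w_1\le\frac{1+\kappa}2$. Since $w_i\le\frac13$ for $i\ge3$,
\[
 2^{1-\theta}\ge\norm\nu_\theta\ge(1-\tau)\Big(\frac2{1+\kappa}\Big)^{1-\theta}+3^{1-\theta}\tau .
\]
Hence $\tau\le C\kappa$, and $w_2\ge\frac14$ for small $\kappa$.

Next, $|a_1y_1+a_2y_2|\le2\tau$ implies $|a_1-a_2|\le2\tau$ and $|y_1+y_2|\le C\tau$. As $h$ is odd and $g$ is even, the last constraint $\sum_ia_ih(y_i)+\sum_iw_ig(y_i)=0$ gives $|g(y_1)|+|g(y_2)|\le C\tau$. By \eqref{psig},
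\[
 |w_1-w_2|\le2\tau+C\kappa\tau^{\theta/2}.
\]
Taylor's formula now yields
\[
 \norm\nu_\theta\ge w_1^\theta+w_2^\theta+\tau^\theta
 \ge2^{1-\theta}-C\tau-C(w_1-w_2)^2+\tau^\theta
 \ge2^{1-\theta}+(1-C\kappa^{1-\theta})\tau^\theta .
\]
This is at least $2^{1-\theta}$ for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
Fix $\kappa$ as in Lemma \ref{lem5}, and suppose that \eqref{false} holds. By H\"older's inequality we may assume $p\le q<q_{n,p}$.

\medskip\noindent\emph{Step 1: relaxing the constraint.} We claim that every $0\le u\in W^{1,p}(\Sn)$ satisfies
\begin{equation}\label{relaxed}
 2^{1-\theta}\norm u_{p^*}^p\le S^p\norm{\nabla u}_p^p+B\norm u_q^p+C\Big|\int Fu^{p^*}\de\mu\Big|^\theta .
\end{equation}
Let $\tilde F$ be an $L^2(\mu)$-orthonormal basis of the span of the components of $F$. We may assume that $e=\int\tilde Fu^{p^*}\de\mu\ne0$. Put
\[
 \varphi=\big(2|e|\max|\tilde F|-e\cdot\tilde F\big)^{1/p^*},\qquad
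 \tilde u=\big(u^{p^*}+\varphi^{p^*}\big)^{1/p^*}.
\]
Then $\tilde u$ satisfies the constraint, and $\norm\varphi_{C^1}^p\le C|e|^\theta$. Pointwise, $u^p\le\tilde u^p\le u^p+\varphi^p$, and H\"older's inequality gives
\[
 |\nabla\tilde u|^p\le\big(|\nabla u|^{p^*}+|\nabla\varphi|^{p^*}\big)^\theta\le|\nabla u|^p+|\nabla\varphi|^p .
\]
Applying \eqref{false} to $\tilde u$ proves \eqref{relaxed}.

\medskip\noindent\emph{Step 2: one bubble.} Regard $U_\lambda$ as a radial profile. Let $u_{\lambda,\xi}$ be the positive multiple of $(\chi U_\lambda)(d(\cdot,\xi))$ with $\norm{u_{\lambda,\xi}}_{p^*}=1$, and put $V=\int|x-\xi|^2u_{\lambda,\xi}^{p^*}\de\mu$. Since $U^{p^*}$ decays like $|x|^{-n-n/(p-1)}$, as $\lambda\to0$ we have
\[
 V\asymp\lambda^2\ \text{ and }\ \gamma>2\theta\quad\text{if }p<\tfrac{n+2}2,\qquad
 V\asymp\lambda^2|\log\lambda|\ \text{ and }\ \gamma=2\theta\quad\text{if }p=\tfrac{n+2}2 .
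\]
The cutoff adds $O(\lambda^\gamma)$ to the energy. The spherical volume element is smaller than the Euclidean one, and the normalizing factor is $1+O(V)$. Also, \eqref{decay} gives $\norm{u_{\lambda,\xi}}_q^p=O(\lambda^a)$ whenever $0\le a\le\gamma$ and $a<\frac{np}q-(n-p)$. The last number exceeds $2\theta$. In both cases, therefore,
\begin{equation}\label{bubble1}
 S^p\norm{\nabla u_{\lambda,\xi}}_p^p\le1+o(V^\theta),\qquad\norm{u_{\lambda,\xi}}_q^p=o(V^\theta).
\end{equation}
The mass of $u_{\lambda,\xi}^{p^*}$ outside any fixed ball about $\xi$ is $O(\lambda^{n/(p-1)})=o(V)$. Taylor's formula and radial symmetry thus give, uniformly in $\xi$,
\begin{equation}\label{bubble2}
 \int Fu_{\lambda,\xi}^{p^*}\de\mu=F(\xi)+\frac V{2n}\Delta F(\xi)+o(V).
\end{equation}

\medskip\noindent\emph{Step 3: two bubbles of different widths.} Choose
\[
 \xi=\big(t,\sqrt{1-t^2},0,\dots,0\big),\qquad t=\Big(\frac{n+3}{2n}V\Big)^{1/l}.
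\]
Define weights $w_\pm>0$ by
\[
 w_++w_-=1,\qquad w_+\big(1-\tfrac V2\big)\phi(\xi)=w_-\phi(-\xi).
\]
Then $w_--w_+=\kappa\psi(\xi)+O(V)$, and $\psi(\xi)^2\asymp t^{2k}\asymp V^\theta$. By strict concavity, for small $\lambda$,
\begin{equation}\label{imbalance}
 w_+^\theta+w_-^\theta\le2^{1-\theta}-cV^\theta .
\end{equation}

Let $e=w_+\int Fu_{\lambda,\xi}^{p^*}\de\mu+w_-F(-\xi)$. The functions $g$ and $\psi$ vanish on $\{x_1=0\}$ together with their first and second derivatives. Also $\Delta x=-nx$ and $\Delta h=-3(n+2)h$. By \eqref{bubble2} and the choice of $w_\pm$, the first $n+1$ components of $e$ are $o(V)$. The last component is
\[
 g(\xi)-\frac{n+3}nw_+\phi(\xi)h(\xi)V+o(V)=o(V),
\]
by the choice of $t$ and because $w_+\to\frac12$ and $\phi(\xi)h(\xi)\to1$.

Apply \eqref{relaxed} to $w_+^{1/p^*}u_{\lambda,\xi}+w_-^{1/p^*}u_{\lambda',-\xi}$, whose two terms have disjoint supports, and let $\lambda'\to0$. With \eqref{bubble1} and $|e|=o(V)$, we obtain
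\[
 2^{1-\theta}\le w_+^\theta+w_-^\theta+o(V^\theta).
\]
This contradicts \eqref{imbalance} for small $\lambda$.
\end{proof}

\section{Sharp improved Moser--Trudinger--Onofri inequalities of every order}\label{sec6}
In this section, $M$ is a smooth closed connected Riemannian manifold of dimension $n$, and $1\le s<n$ is an integer. We write $P=\frac ns$, $P'=\frac n{n-s}$ and $\alpha=\alpha_{s,n}$. We prove a more general form of Theorem \ref{thmE}.

\begin{theorem}\label{thm6}
Let $\K$ be a weak$^*$ closed set of probability measures on $M$, each of which has at least $N$ points in its support. There is $C=C(M,s,\K,N)$ such that
\[
 \log\int_Me^{nu}\de\mu\le\frac\alpha N\norm{\Delta^{s/2}u}_P^P+C
\]
for every $u\in W^{s,P}(M)$ of mean zero for which $e^{nu}\de\mu/\int e^{nu}\de\mu$ belongs to $\K$.
\end{theorem}

We use the following consequence of \cite[Theorems 1.8 and 1.9]{Fon}; see also \cite[Section 6.1]{ZZ}. There is a kernel with $0\le K(x,y)\le Cd(x,y)^{s-n}$ such that the operator $Iv(x)=\int K(x,y)v(y)\de\mu(y)$ satisfies
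\begin{align}
 |u|&\le I\big(|\Delta^{s/2}u|\big)&&\text{for }u\in W^{s,P}(M)\text{ of mean zero},\label{green}\\
 \log\int_Me^{nIv}\de\mu&\le\alpha\norm v_P^P+C_0&&\text{for }0\le v\in L^P(M).\label{riesz}
\end{align}
The second inequality improves itself.

\begin{lemma}\label{lem6}
For every $L>0$ there is $C_L$ such that
\[
 \log\int_Me^{nIv}\de\mu\le\alpha\norm v_P^P-L\norm v_1+C_L\qquad\text{for all }0\le v\in L^P(M).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $v$ is bounded. Put
\[
 Z=\int e^{nIv},\qquad\rho=Z^{-1}e^{nIv},\qquad g(y)=n\int K(x,y)\rho(x)\de\mu(x).
\]
The functions $\rho$ and $g$ are bounded. For $t\ge0$, let $\Psi(t)=\max_{a\ge0}(at-\alpha a^P)=ct^{P'}$. For bounded $f\ge0$, Jensen's inequality and \eqref{riesz} give
\[
 \int fg-\int\rho\log\rho=\int\rho\log\frac{e^{nIf}}\rho\le\log\int e^{nIf}\le\alpha\norm f_P^P+C_0 .
\]
Optimizing $f$ pointwise, we get $\int\Psi(g)\le\int\rho\log\rho+C_0$. On the other hand, $\log Z=\int vg-\int\rho\log\rho$. Hence
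\begin{align*}
 \log Z+L\norm v_1-\alpha\norm v_P^P&\le\int\Psi(g+L)-\int\rho\log\rho\\
 &\le\int\big(\Psi(g+L)-\Psi(g)\big)+C_0\le C_L\int\big(1+g^{P'-1}\big).
\end{align*}
Let $t=\max\{1,P'-1\}$, so that $t<P'$. Since $\rho$ is a probability density, Minkowski's inequality gives $\norm g_t\le n\sup_x\norm{K(x,\cdot)}_t<\infty$. The right-hand side above is therefore bounded independently of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
Each $\sigma\in\K$ gives positive mass to $N$ open balls with disjoint closures. The mass of an open set is weak$^*$ lower semicontinuous, and $\K$ is compact. So there are $r,\delta>0$ such that every $\sigma\in\K$ admits open sets $\Omega_1,\dots,\Omega_N$, at mutual distances at least $2r$, with $\sigma(\Omega_i)\ge\delta$. Choose such sets for the measure $e^{nu}\de\mu/\int e^{nu}\de\mu$.

Let $v=|\Delta^{s/2}u|$. Let $v_i$ be its restriction to the open $r$-neighborhood of $\Omega_i$, and put $v_0=v-\sum_{i=1}^Nv_i$. These $N+1$ functions live on disjoint sets. By \eqref{green} and the bound on $K$,
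\[
 nu\le nIv_i+C_1\norm v_1\qquad\text{on }\Omega_i,
\]
where $C_1$ depends only on $M$, $s$ and $r$. Lemma \ref{lem6} with $L=NC_1$ gives, for $1\le i\le N$,
\[
 \log\int_Me^{nu}\le\log\int_{\Omega_i}e^{nu}-\log\delta
 \le\alpha\norm{v_i}_P^P-NC_1\norm{v_i}_1+C_1\norm v_1+C .
\]
When we average over $i$, the terms $\norm{v_i}_1$ with $i\ge1$ cancel:
\[
 \log\int_Me^{nu}\le\frac\alpha N\sum_{i=1}^N\norm{v_i}_P^P+C_1\norm{v_0}_1+C .
\]
By Young's inequality, $C_1\norm{v_0}_1\le\frac\alpha N\norm{v_0}_P^P+C$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
The probability measures that annihilate $\PP_{m,n}$ form a weak$^*$ closed set. By definition, each has at least $\Theta(m,0,n)$ points in its support. Apply Theorem \ref{thm6}.
\end{proof}

\begin{remark}\label{rmk6}
Theorem \ref{thm6} also applies to the measures invariant under a compact group of isometries whose smallest orbit has $N$ points. This removes the $\varepsilon$ from \cite[Theorem 7.2]{ZZ}. Likewise, the second-moment conditions of \cite[Theorem 6.4]{ZZ} define a closed set of measures with at least $k$ points in their support. That inequality therefore holds with the exact coefficient $\alpha_{s,n}/k$ and a finite additive constant.
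\end{remark}

\end{document}
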